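\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Maximal restriction with a bounded loss]{Maximal restriction principles for dilates of a measure with a bounded loss in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mmd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}

\begin{document}

\begin{abstract}
Let $M_\mu$ be the maximal function over the dilates of a finite positive measure in the plane, and suppose it is bounded on $L^s$, $s>2$. An argument of Ramos restricts $M_\mu(\widehat f)$ to the circle for $f\in L^p$ with $p'\ge 2s$. We enlarge this range for every $s>2$, with no further hypothesis on $\mu$. In particular $p'\ge s+4$ suffices, for all the exponents on the circle that the Knapp example allows. We also show that the natural condition $p'>s$ is not sufficient. The optimal threshold therefore exceeds $s$ by an amount between $1/6$ and $4$. Analogous positive results hold for spheres of all dimensions.
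\end{abstract}
\maketitle

\section{Introduction}

A \emph{restriction estimate} for the sphere is an inequality
\[
\|\widehat f\|_{L^q(\Sp^{d-1})}\le C\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d).
\]
For $d=2$ it holds exactly when $p'>4$ and $p'\ge 3q$; see \cite{Zygmund,Stein}. In order to give a \emph{pointwise} meaning to such restrictions, M\"uller, Ricci and Wright \cite{MRW} replaced $\widehat f$ by a maximal function of $\widehat f$. Their work was continued by Vitturi \cite{Vitturi}, Kova\v c and Oliveira e Silva \cite{KO}, Ramos \cite{Ramos1}, Jesurum \cite{Jesurum} and Fraccaroli \cite{Fraccaroli}. Kova\v c \cite{Kovac} showed that every restriction estimate with $p<q$ extends to $\sup_{t>0}|\widehat f*\mu_t|$, provided $\nabla\widehat\mu$ decays fast enough. A multi-parameter version is due to Bulj and Kova\v c \cite{BK}.

We are concerned with a principle of Ramos \cite{Ramos2} which requires no Fourier decay and has the absolute value inside the average. For a finite positive Borel measure $\mu$ on $\R^d$, let
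\[
M_\mu g(\xi):=\sup_{t>0}|g|*\mu_t(\xi)=\sup_{t>0}\int|g(\xi-ty)|\,\mmd\mu(y),
\]
and consider the inequality
\begin{equation}\label{main}
\|M_\mu(\widehat f)\|_{L^q(\Sp^{d-1})}\le C\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d).
\end{equation}
By \cite[Theorem 1]{Ramos2}, if $M_\mu$ is bounded on $L^s(\R^2)$ for all $s>2$, then \eqref{main} holds for $p'>4$, $p'\ge3q$. The proof squares the adjoint operator and applies $M_\mu$ on $L^{p'/2}$. Thus a bound on a single space $L^s$, $s>2$, gives \eqref{main} for
\[
p'\ge 2s,\qquad p'\ge 3q.
\]
To our knowledge this range has not been enlarged since.

The aim of this paper is to remove the factor $2$. As $\widehat f\in L^{p'}$, the statement one would like is that $p'>s$ is enough. We prove that this is true up to an additive constant, and false without one.

\subsection{Two-dimensional results}
For $s>2$ define
\[
P_0(s):=\max\Big\{8-\frac8s,\ s+3-\frac2s\Big\},\qquad P(s):=\max\Big\{P_0(s),\ s+4-\frac6s\Big\}.
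\]
The three expressions give $P(s)$ on $(2,3]$, $[3,4]$ and $[4,\infty)$, respectively.

\begin{theorem}\label{thm1}
Let $\mu$ be a finite positive Borel measure on $\R^2$ such that $M_\mu$ is bounded on $L^s(\R^2)$ for some $2<s<\infty$. Then \eqref{main} holds whenever
\[
p'>P(s)\quad\text{and}\quad p'\ge 3q.
\]
It also holds whenever $p'>P_0(s)$ and $p'\ge4q$.
\end{theorem}

We have $P(s)<\min\{2s,\,s+4\}$ and $P_0(s)<s+3$ for every $s>2$. Since $P(s)\to4$ as $s\to2$, Theorem \ref{thm1} contains \cite[Theorem 1]{Ramos2}, and for each $1<p<4/3$ it asks strictly less of $\mu$ than the proof given there. The structure of dilates is essential: for general positive maximal operators of convolution type the condition $p'\ge2s$ is optimal (Proposition \ref{general}).

Our second result shows that some loss remains even for dilates.

\begin{theorem}\label{thm2}
For every $2\le s<\infty$ there is a compactly supported finite positive measure $\mu$ on $\R^2$ such that $M_\mu$ is bounded on $L^r(\R^2)$ for all $r\ge s$, while \eqref{main} fails for every $q\ge1$ whenever
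\[
p'<s+\frac{s}{4s+4}.
\]
\end{theorem}

Hence the smallest number $P_*(s)$ that can replace $P(s)$ in Theorem \ref{thm1} satisfies
\[
s+\tfrac16<P_*(s)<s+4\qquad\text{for all } s>2.
\]
Taking $s=3.81$ in Theorem \ref{thm2}, we also see that the hypothesis ``all $s>2$'' in \cite[Theorem 1]{Ramos2} cannot be relaxed to ``all $s>4$''. We do not determine $P_*$ exactly, and the following is left open.

\begin{quest}
What is $P_*(s)$? In particular, is $P_*(s)=4$ for some $s>2$?
\end{quest}

The proof of Theorem \ref{thm1} starts from the linearization in \cite{Ramos2}. The new observation is that, for fixed $y$, the point $\omega-t(\omega)y$ has the same projection along $y$ as $\omega$, however the dilation $t(\omega)$ is chosen. This leads to $L^p$-improving estimates for the linearized measure (Lemma \ref{improving}), which take the place of the Hausdorff--Young inequality in Ramos's argument.

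\subsection{Higher-dimensional results}
In dimension three, \cite[Theorem 3]{Ramos2} gives \eqref{main} for $p'\ge4$ and $q=2$ when $M_\mu$ is bounded on $L^2$. If only an $L^s$ bound is known, that method again needs $p'\ge 2s$.

\begin{theorem}\label{thm3}
Let $d\ge3$, and let $\mu$ be a finite positive Borel measure on $\R^d$ such that $M_\mu$ is bounded on $L^s(\R^d)$ for some $2<s<\infty$. Then \eqref{main} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $p'>s+2+\frac{s-2}{d-1}$ and $p'\ge\frac{d+1}{d-1}\,q$;
\item[(ii)] $p'>s+2+\frac{2}{2d-3}$ and $p'\ge3q$.
\end{enumerate}
\end{theorem}

\subsection{Notation}
We write $e(u)=e^{2\pi iu}$, $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,\mmd x$ and $\mu_t(E)=\mu(t^{-1}E)$. The constant in $A\lesssim B$ may depend on the dimension and on the exponents involved. Boundedness of $M_\mu$ is understood as an a priori inequality for continuous, compactly supported functions. We use freely that $L^{b,\infty}$ is normable for $b>1$.

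\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Proof of Theorem \ref{thm1}}
The case $p=1$ is trivial. Normalize $\mu$ so that $M_\mu$ has norm at most $1$ on $L^s$. Then $\mu(\R^2)\le1$. By continuity of $\widehat f$ and monotone convergence we may restrict $t$ to a finite set, as long as our bounds do not depend on that set. Call the resulting operator $M$. It is defined on all Borel functions, and by Jensen's inequality it is a contraction on $L^r$ for all $r\ge s$.

The hypothesis is invariant under rotations, so it suffices to treat the arc
\[
\gamma(\eta)=(\eta,\phi(\eta)),\qquad\phi(\eta)=-\sqrt{1-\eta^2},\qquad\eta\in I_0=[-\tfrac1{10},\tfrac1{10}].
\]
Following \cite{Ramos2}, fix a measurable choice of dilation $t(\eta)$ and a Borel function $g$ with $|g|\le1$, and put
\[
Eh(x)=\int_{I_0}\int h(\eta)g(\eta,y)\,e\big(-x\cdot(\gamma(\eta)-t(\eta)y)\big)\,\mmd\mu(y)\,\mmd\eta .
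\]
Given $f$, one can choose $t$ and $g$ so that $\int f\,Eh=\int h\,(M\widehat f)\circ\gamma$ for all $h$. Write $E_\Omega=E\one_\Omega$. We will prove, uniformly in $t$ and $g$, that
\begin{equation}\label{restricted}
\|E_\Omega\|_{p'}\lesssim|\Omega|^{1-\kappa/p'},\qquad\Omega\subset I_0,
\end{equation}
in the two cases
\begin{equation}\label{cases}
\kappa=3,\ \ p'>P(s);\qquad\qquad \kappa=4,\ \ s\ge4,\ \ p'>P_0(s).
\end{equation}
In both, $p'$ runs over an open interval on which $p'>\kappa+1$. The Marcinkiewicz theorem therefore turns \eqref{restricted} into $E:L^{q'}\to L^{p'}$ with $q=p'/\kappa$. Duality and H\"older's inequality on the circle then give the theorem, because $P_0=P$ for $s\le4$.

We need the usual parabolic rescaling. For an interval $I=[\eta_I,\eta_I+\lambda]\subset I_0$ let
\[
L_I(u_1,u_2)=(\lambda u_1,\ \lambda\phi'(\eta_I)u_1+\lambda^2u_2),\qquad\det L_I=\lambda^3 .
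\]
Then $\gamma(\eta_I+\lambda u)=\gamma(\eta_I)+L_I(u,\phi_I(u))$, where $\phi_I(0)=\phi_I'(0)=0$. On $[-1,2]$ we have $1\le\phi_I''\le2$, and each derivative of $\phi_I$ is bounded uniformly in $I$. We call these curves \emph{normalized}. Rescaling a normalized curve over a subinterval of $[0,1]$ gives another one. When rescaling we replace $\mu$ by its image under $L_I^{-1}$, which changes neither its mass nor the norms of $M$.

For a Borel set $Z$ of pairs $(\eta,y)$, let $\nu_Z$ be the image of $\one_Z\,\mmd\eta\,\mmd\mu(y)$ under the map $(\eta,y)\mapsto\gamma(\eta)-t(\eta)y$, and let
\[
T_ZG(\xi)=\int G(\xi+z)\,\mmd\nu_Z(z).
\]
When $Z=\Omega\times\R^2$ we write $\nu_\Omega$ and $T_\Omega$. From now on
\[
S=\max\{s,3\},\qquad 0<\beta<1,\qquad
m(x)=\min\{1,|x_2|\}^\beta\Big(1+\frac{|x_1|}{1+|x_2|}\Big)^{-2}.
\]
At the end $\beta$ will be taken close to $1$. Our first lemma converts a non-concentration property of $\nu_Z$ into a bound for $T_Z$.

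\begin{lemma}\label{trace}
Let $\gamma$ be normalized, and let $Z\subset\Omega\times\R^2$ with $\Omega\subset[0,1]$, $|\Omega|\le w$. Suppose that $\nu_Z(\R^2)\le K$ and
\[
\nu_Z(B(a,r))\le Kr\log(2/r)\qquad(a\in\R^2,\ 0<r\le1).
\]
Let $D\subset\R^2$ have finite measure and put $W=(M\one_D)^{S/2}$. Then for all $\theta>0$,
\[
\theta^{S+\beta}\,|\{T_Z\one_D>\theta\}|\lesssim w^{S-2}K^\beta|D|^\beta\int|\widehat W|^2m .
\]
The last integral is at most $\|W\|_2^2\le|D|$.
\end{lemma}

\begin{proof}
Let $D'=\{T_Z\one_D>\theta\}$ and $H=K|D|/\theta$. For any Borel set $B$,
\begin{equation}\label{cheb}
|D'\cap B|\le\frac1\theta\int_BT_Z\one_D=\frac1\theta\int_D\nu_Z(a-B)\,\mmd a .
\end{equation}
Thus $|D'|\le H$ and $|D'\cap B(a,r)|\le Hr\log(2/r)$. Combining this with the trivial bound $\pi r^2$ gives $|D'\cap B(a,r)|\lesssim H^\beta r^{2-\beta}\log(2/r)$ for $r\le1$.

If $\widehat v$ is supported in $B(0,R)$, $R\ge1$, then $|v|^2\lesssim|v|^2*R^2(1+R|\cdot|)^{-3}$. Therefore
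\begin{equation}\label{bandlimited}
\int_{D'}|v|^2\lesssim R^2\sup_a|D'\cap B(a,1/R)|\,\|v\|_2^2\lesssim H^\beta R^\beta\log(2R)\|v\|_2^2 .
\end{equation}
Since $\beta<1$, a dyadic decomposition in frequency yields, for general $v$,
\begin{equation}\label{high}
\int_{D'}|v|^2\lesssim H^\beta\int|\widehat v(x)|^2(1+|x|)\,\mmd x .
\end{equation}
H\"older's inequality and the one-dimensional Sobolev inequality, applied in each variable, also give
\begin{equation}\label{low}
\int_{D'}|v|^2\le|D'|^\beta\|v\|_{2/(1-\beta)}^2\lesssim H^\beta\int|\widehat v(x)|^2|x_1x_2|^\beta\,\mmd x .
\end{equation}

Fix $\chi\in C_c^\infty(-1,2)$ with $\chi\ge\one_{[0,1]}$, and let $u(\xi)=\int W(\xi+\gamma(\eta))\chi(\eta)\,\mmd\eta$. On $D'$ we have
\[
\theta<\int_\Omega M\one_D(\xi+\gamma(\eta))\,\mmd\eta\le w^{1-2/S}u(\xi)^{2/S},
\]
so $\theta^S|D'|\le w^{S-2}\int_{D'}u^2$. By van der Corput's lemma and integration by parts,
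\[
|\widehat u(x)|^2\lesssim|\widehat W(x)|^2(1+|x_2|)^{-1}\Big(1+\frac{|x_1|}{1+|x_2|}\Big)^{-3}.
\]
Apply \eqref{high} to the part of $u$ with frequencies $|x_2|>1$, and \eqref{low} to the rest. This gives $\int_{D'}u^2\lesssim H^\beta\int|\widehat W|^2m$, as required.
\end{proof}

The measure $\nu_\Omega$ itself may give mass $r^{1/2}$ to a ball of radius $r$, because $y$ may be tangent to the curve. We deal with tangencies in two different ways, which correspond to $\alpha=1$ and $\alpha=0$ in our main lemma.

\begin{lemma}\label{improving}
Let $\Omega$ be contained in an interval $I\subset I_0$, and put $w=|\Omega|>0$, $\Lambda=|I|/w$. Let $0\le\alpha\le1$ and $b=S+1+\beta-\alpha$. Then for all sets $D$ of finite measure and all $\theta>0$,
\[
|\{T_\Omega\one_D>\theta\}|\lesssim\Lambda^{2-2\beta+\alpha\beta}\,w^{-3\beta}\,(w/\theta)^b\,|D|^{1+\beta}.
\]
\end{lemma}

\begin{proof}
Rescaling over $I$ divides $w$ and $\theta$ by $|I|$ and areas by $|I|^3$, so it preserves the claim. We may thus assume that $\gamma$ is normalized, $\Omega\subset[0,1]$ and $\Lambda=1/w$. By taking geometric means it is enough to treat $\alpha=1$ and $\alpha=0$, that is, to prove
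\begin{align}
\|T_\Omega\one_D\|_{S+\beta,\infty}^{S+\beta}&\lesssim w^{S-2-\beta}|D|^{1+\beta},\label{alpha1}\\
\|T_\Omega\one_D\|_{S+1+\beta,\infty}^{S+1+\beta}&\lesssim w^{S-1}|D|^{1+\beta}.\label{alpha0}
\end{align}

Let $v=v(y)=y_2/y_1$ be the slope of $y$, and let $\Delta(\eta,y)=|\phi'(\eta)-v(y)|$. If $y_1=0$, put $v=\Delta=\infty$. Fix a ball $B(a,r)$ with $r\le1$, and call $(\eta,y)$ \emph{incident} if $\gamma(\eta)-t(\eta)y\in B(a,r)$. For finite $v$, incidence implies
\begin{equation}\label{line}
|\phi(\eta)-a_2-v(\eta-a_1)|\le r\sqrt{1+v^2},
\end{equation}
a condition in which $t(\eta)$ does not appear. We claim that for each $y$ and $0<\lambda\le1$,
\begin{equation}\label{transversal}
|\{\eta\in[0,1]:(\eta,y)\text{ is incident and }\Delta(\eta,y)\ge\lambda\}|\lesssim r/\lambda .
\end{equation}
Indeed, $\{\eta:\Delta\ge\lambda\}$ consists of at most two intervals. On each of them the function in \eqref{line} has derivative of size $\Delta\gtrsim\lambda\sqrt{1+v^2}$, since $0\le\phi'\le2$. If $y_1=0$, incidence simply gives $|\eta-a_1|\le r$.

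\smallskip
\emph{Proof of \eqref{alpha1}.} Let
\[
\mu^*(\eta)=\sup_{\lambda>0}\lambda^{-1}\mu\{y:\Delta(\eta,y)\le\lambda\}.
\]
The Hardy--Littlewood inequality for the distribution of $v$ gives $|\{\mu^*>K\}|\lesssim1/K$. We show that if $K\ge1$ and $\mu^*\le K$ on $\Omega'\subset[0,1]$, then
\begin{equation}\label{frostman}
\nu_{\Omega'}(B(a,r))\lesssim Kr\log(2/r).
\end{equation}
Pairs with $\Delta>1$ contribute $O(r)$, by \eqref{transversal}. Sort the other incident pairs in $\Omega'\times\R^2$ into the classes $\lambda/2<\Delta\le\lambda$, with $\lambda\in[r^{1/2},1]$ dyadic. For the smallest $\lambda$, take the class $\Delta\le\lambda$ instead. All the slopes that occur lie in $\phi'([-1,2])$. On this interval the function
\[
\psi(v)=\min_{-1\le\eta\le2}\big(\phi(\eta)-a_2-v(\eta-a_1)\big)
\]
satisfies $\psi''\le-1/2$, and it differs from the function in \eqref{line} by at most $\Delta^2$. Hence $|\psi(v)|\lesssim\lambda^2$ in the class $\lambda$. This confines $v$ to two intervals of length $O(\lambda)$. If such an interval is actually used, it lies within $O(\lambda)$ of $\phi'(\eta)$ for some $\eta\in\Omega'$. So the $y$ that occur have total mass $O(K\lambda)$. For each of them the admissible $\eta$ have measure $O(r/\lambda)$. This follows from \eqref{transversal}, or, for the smallest $\lambda$, from $\Delta\le\lambda\lesssim r/\lambda$. Each class thus contributes $O(Kr)$, which proves \eqref{frostman}.

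Up to a null set, $\Omega$ is the union of $\Omega_0=\Omega\cap\{\mu^*\le1/w\}$ and the sets $\Omega_k=\Omega\cap\{2^{k-1}/w<\mu^*\le2^k/w\}$, $k\ge1$. We have $|\Omega_k|\lesssim2^{-k}w$, so Lemma \ref{trace} and \eqref{frostman} give
\[
\|T_{\Omega_k}\one_D\|_{S+\beta,\infty}^{S+\beta}\lesssim(2^{-k}w)^{S-2-\beta}|D|^{1+\beta}.
\]
As $S-2-\beta>0$, summing the norms gives \eqref{alpha1}.

\smallskip
\emph{Proof of \eqref{alpha0}.} For a dyadic interval $J\subset[0,1]$ of length $\lambda<1$ let
\[
Z_J=\{(\eta,y):\eta\in\Omega\cap J,\ \lambda\le\Delta<2\lambda\},\qquad
\mu_J=\mu\{y:\operatorname{dist}(v(y),\phi'(J))<2\lambda\}.
\]
For $J=[0,1]$ let $Z_J=\{\eta\in\Omega,\ \Delta\ge1\}$ and $\mu_J=1$. These sets partition $\Omega\times\R^2$ up to a null set. With $w_J=|\Omega\cap J|$ we have
\[
\sum_{|J|=\lambda}w_J=w,\qquad\sum_{|J|=\lambda}\mu_J\lesssim1 .
\]
Rescaling over $J$ divides $\Delta$ by $\lambda$, so that $\Delta\ge1$ on the rescaled $Z_J$. By \eqref{transversal}, Lemma \ref{trace} applies there with $K\lesssim\mu_J$ and with $w_J/\lambda$, $\theta/\lambda$, $L_J^{-1}D$, $W\circ L_J$ in place of $w$, $\theta$, $D$, $W$. Undoing the rescaling, we get
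\[
\theta^{S+\beta}|\{T_{Z_J}\one_D>\theta\}|\lesssim\lambda^{2-2\beta}w_J^{S-2}\mu_J^\beta|D|^\beta\mathcal E_J,
\qquad\mathcal E_J:=\int|\widehat W(x)|^2m(L_J^Tx)\,\mmd x .
\]
The set on the left is empty unless $\theta\le w_J\mu_J$. Hence, with $b=S+1+\beta$,
\begin{equation}\label{piece}
\|T_{Z_J}\one_D\|_{b,\infty}^b\lesssim\lambda^{2-2\beta}\,w_J^{S-1}\mu_J^{1+\beta}\,\mathcal E_J\,|D|^\beta .
\end{equation}

Now $L_J^Tx=(\lambda(x_1+\phi'(\eta_J)x_2),\lambda^2x_2)$. As $J$ runs over the intervals of length $\lambda$, the first coordinates are $z$-separated, where $z=\lambda^2|x_2|$. Therefore
\[
\sum_{|J|=\lambda}m(L_J^Tx)\lesssim\min\{1,z\}^\beta\min\{\lambda^{-1},1+z^{-1}\}\lesssim\lambda^{\beta-1},
\]
and so $\sum_{|J|=\lambda}\mathcal E_J\lesssim\lambda^{\beta-1}|D|$. The exponents of $w_J$, $\mu_J$ and $\mathcal E_J$ in \eqref{piece} add up to $b$. H\"older's inequality thus yields
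\[
\sum_{|J|=\lambda}\|T_{Z_J}\one_D\|_{b,\infty}\lesssim\big(\lambda^{1-\beta}w^{S-1}|D|^{1+\beta}\big)^{1/b}.
\]
Summing over $\lambda$ proves \eqref{alpha0}.
\end{proof}

The next lemma says that the set where the Fourier transform of an $L^p$-improving measure is large behaves like a $\Lambda(s)$ set. On compact groups this principle is due to Hare \cite{Hare}. We need a quantitative form, which we state in any dimension.

\begin{lemma}\label{lambda}
Let $\nu'$ be a complex measure on $\R^d$ with $|\nu'|\le\nu$, where $\nu$ is finite, and let $TG(\xi)=\int G(\xi+z)\,\mmd\nu(z)$. Let $\beta>0$ and $b>\max\{s,2+2\beta\}$. Suppose that
\[
|\{T\one_D>\theta\}|\le B\,(w/\theta)^b|D|^{1+\beta}\qquad\text{for all $D$ and $\theta$}.
\]
If $A$ has finite measure and $|\widehat{\nu'}|\ge\tau w$ on $A$, then
\[
\|\widehat c\|_s^2\lesssim n^{1-2/s}\|c\|_2^2\quad\text{for all }c\in L^2(A),\qquad\text{where } n=(B\tau^{-b})^{1/\beta}.
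\]
\end{lemma}

\begin{proof}
Let $a=b/(1+\beta)\in(2,b)$ and write $\frac1a=\frac{1-\vartheta}2+\frac\vartheta b$. By hypothesis $T$ maps $L^{a,1}$ to $L^{b,\infty}$ with norm $\lesssim B^{1/b}w$. Let $Q$ be the best constant in $\|\widehat c\|_{b,\infty}\le Q\|c\|_2$ for $c\in L^2(A)$. It is finite because $|A|<\infty$.

Given $c$, put $c_1=c/\widehat{\nu'}\in L^2(A)$. Then $\widehat c(\xi)=\int\widehat{c_1}(\xi+z)\,\mmd\nu'(z)$, so $|\widehat c|\le T|\widehat{c_1}|$. It follows that
\[
\|\widehat c\|_{b,\infty}\lesssim B^{1/b}w\,\|\widehat{c_1}\|_{a,1}
\lesssim B^{1/b}w\,\|\widehat{c_1}\|_2^{1-\vartheta}\|\widehat{c_1}\|_{b,\infty}^{\vartheta}
\le B^{1/b}\tau^{-1}Q^\vartheta\|c\|_2 .
\]
Thus $Q^{1-\vartheta}\lesssim n^{\beta/b}$. Since $(1-\vartheta)(\frac12-\frac1b)=\frac\beta b$, this means $Q\lesssim n^{1/2-1/b}$. The claim follows by interpolating the $L^s$ norm between $L^2$ and $L^{b,\infty}$.
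\end{proof}

We return to \eqref{restricted}. Let $\Omega_1,\Omega_2,\Omega_3\subset I_0$ have the same measure $w>0$, each lying to the left of the next. We first prove that, in the cases \eqref{cases},
\begin{equation}\label{broad}
\big\|\min_{j=1,2,3}|E_{\Omega_j}|\big\|_{p'}\lesssim w^{1-\kappa/p'}.
\end{equation}
Let $I=[\sup\Omega_1,\inf\Omega_3]$ and $\Lambda=|I|/w$, so that $1\le\Lambda\le1/w$. Let $0<\tau\le1$, and let $A$ be a set of finite measure on which the minimum exceeds $\tau w$.

The function $E_{\Omega_2}$ is the Fourier transform of a measure dominated by $\nu_{\Omega_2}$, and $\Omega_2\subset I$. Also $b=S+1+\beta-\alpha>\max\{s,2+2\beta\}$. By Lemma \ref{improving}, the conclusion of Lemma \ref{lambda} therefore holds for $A$ with
\[
n=w^{-3}\Lambda^{\alpha+2(1-\beta)/\beta}\tau^{-b/\beta}.
\]

To the two outer sets we apply the squaring argument of \cite{Ramos2}. Choose $c$ with $|c|=\one_A$ and $cE_{\Omega_1}E_{\Omega_3}\ge0$. By Fubini's theorem,
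\begin{equation}\label{square}
\tau^2w^2|A|\le\int c\,E_{\Omega_1}E_{\Omega_3}\le\int_{\Omega_1}\int_{\Omega_3}M(M\widehat c)\big(\gamma(\eta_1)+\gamma(\eta_3)\big)\,\mmd\eta_3\,\mmd\eta_1 .
\end{equation}
On $\Omega_1\times\Omega_3$ the map $\gamma(\eta_1)+\gamma(\eta_3)$ is injective, with Jacobian $\phi'(\eta_3)-\phi'(\eta_1)\ge|I|=\Lambda w$. By H\"older's inequality the right side of \eqref{square} is at most
\[
w^{2-2/s}(\Lambda w)^{-1/s}\|\widehat c\|_s\lesssim w^2(\Lambda w^3)^{-1/s}n^{1/2-1/s}|A|^{1/2}.
\]
We conclude that $|A|\lesssim w^{-3}\tau^{-X}\Lambda^{Y}$, where, as $\beta\to1$,
\[
X\to4+\Big(1-\frac2s\Big)(S+2-\alpha),\qquad Y\to\alpha\Big(1-\frac2s\Big)-\frac2s .
\]
The separation of the outer sets can thus pay for the spread of the middle one.

If $\kappa=3$, note that at $\alpha=\min\{1,2/(s-2)\}$ the limit of $X$ is $P(s)$. Take $\alpha$ slightly smaller than this, and then $\beta$ close to $1$. We get $X<p'$ and $Y\le0$. If $\kappa=4$, take $\alpha=1$, for which the limit of $X$ is $P_0(s)$. We get $X<p'$ and $Y\le1$. In both cases $|A|\lesssim w^{-\kappa}\tau^{-X}$ with $X<p'$. Since $|E_{\Omega_j}|\le w$, integration in $\tau$ gives \eqref{broad}.

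To pass from \eqref{broad} to \eqref{restricted} we use a Bourgain--Guth decomposition \cite{BG}, with pieces of equal measure as in \cite{CK}. Cut $\Omega$ into $N\ge3$ consecutive pieces $\Omega^1,\dots,\Omega^N$ of equal measure. Let $\mathcal B_\Omega(x)$ be the third largest of the numbers $|E_{\Omega^j}(x)|$. Then
\[
|E_\Omega|\le2\max_j|E_{\Omega^j}|+N\mathcal B_\Omega,\qquad\|\mathcal B_\Omega\|_{p'}\le C_N|\Omega|^{1-\kappa/p'},
\]
the second bound by \eqref{broad}. Iterate the first inequality, and let $\mathcal G_k$ be the family of $N^k$ pieces of generation $k$. The remainder after $k$ steps is at most $(2/N)^k|\Omega|$, which tends to $0$. Hence
\[
\|E_\Omega\|_{p'}\le N\sum_{k\ge0}2^k\Big(\sum_{\Omega'\in\mathcal G_k}\|\mathcal B_{\Omega'}\|_{p'}^{p'}\Big)^{1/p'}
\le NC_N|\Omega|^{1-\kappa/p'}\sum_{k\ge0}\big(2N^{(\kappa+1-p')/p'}\big)^k .
\]
As $p'>\kappa+1$, the series converges for large $N$. This proves \eqref{restricted}. \qed

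\subsection{Proof of Theorem \ref{thm2}}
A short arc of the circle can be collapsed almost to a point by sliding it along a tangent vector, with dilations $t$ close to $1$. We place a small arithmetic progression at each of many tangent vectors. The collapsed arcs then produce a piece of a lattice, which is cheap for $\widehat f$. The $L^s$ norm of $M_\mu$ stays small because the progressions fit this lattice for few values of $t$.

Let $N$ be a large power of $2$, and put
\[
J=N^2,\qquad\lambda=1/J,\qquad\ell=\lambda^{2s+1},\qquad\theta=(\lambda\ell)^{1/s}=\lambda^{2+2/s}.
\]
For $1\le j\le J$ let $a_j=2+j\lambda$, $h_j=(1-a_j^{-2})^{1/2}$ and
\[
\omega_j=(1/a_j,h_j)\in\Sp^1,\qquad y_j=\omega_j-(a_j,0).
\]
Then $y_j$ is tangent to the circle at $\omega_j$. Moreover $\frac12\le h_j\le1$ and $|h_i-h_j|\gtrsim|i-j|\lambda$. Let $\rho$ be the probability measure with density $N$ on $\bigcup_{i=0}^{N-1}[i/N,i/N+\lambda]$. Let $\varkappa$ be the distribution of $(\lambda^2u_1,\ell u_2)$, where $u_1$ is uniform on $[0,1]$ and $u_2$ is independent with law $\rho$. Define
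\[
\mu^N=\theta\sum_{j=1}^J\delta_{y_j}*\varkappa,
\]
which has mass at most $1$. We will show that
\begin{equation}\label{upper}
\|M_{\mu^N}\|_{L^s\to L^s}\lesssim\log N,
\end{equation}
and that there is $f\in\mathcal S(\R^2)$ with
\begin{equation}\label{lower}
\|M_{\mu^N}\widehat f\|_{L^1(\Sp^1)}\gtrsim\theta,\qquad\|f\|_p\lesssim(\theta^s\lambda^{1/2})^{1/p'}.
\end{equation}
The quotient of the two bounds in \eqref{lower} is $\lambda^{((2+2/s)(p'-s)-1/2)/p'}$. It is a positive power of $N$ when $p'-s<s/(4s+4)$. Hence $\mu=\sum_{k\ge k_0}k^{-3}\mu^{2^k}$ has the required properties, the bounds for $r>s$ following from Jensen's inequality.

\smallskip
\emph{Proof of \eqref{lower}.} For small $c>0$ the arcs $|\omega-\omega_j|\le c\lambda$ are disjoint, with total length $\gtrsim1$. On the $j$-th arc, $\omega=\omega_j+uy_j+O(\lambda^2)$ with $|u|\lesssim\lambda$. Choose $t$ so that $\omega-ty_j$ has second coordinate $0$. Then $t=1+u+O(\lambda^2)$ and $\omega-ty_j=(a_j+O(\lambda^2),0)$. So for every $z\in\operatorname{supp}\varkappa$ the point $\omega-t(y_j+z)$ lies in $U\times V$, where
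\[
U=[-4,4]\cap\big(\lambda\Z+[-C\lambda^2,C\lambda^2]\big),\qquad
V=[-2\ell,2\ell]\cap\big(\tfrac\ell N\Z+[-C\ell\lambda,C\ell\lambda]\big).
\]
Any $f$ with $\widehat f\ge\one_{U\times V}$ therefore has $M_{\mu^N}\widehat f\ge\theta$ on these arcs.

Fix $\chi\in C_c^\infty(\R)$ with $\chi\ge\one_{[-1,1]}$. For $\delta\le h\le L$ define $g$ by
\[
\widehat g(\xi)=\chi(\xi/L)\sum_{k\in\Z}\chi\big((\xi-kh)/\delta\big).
\]
The periodic factor has Fourier coefficients $(\delta/h)\widehat\chi(k\delta/h)$, so $\|g\|_1\lesssim1$. Also $\|g\|_\infty\le\|\widehat g\|_1\lesssim L\delta/h$. Thus $\|g\|_p\lesssim(L\delta/h)^{1/p'}$. The quantity $L\delta/h$ is $O(\lambda)$ for $U$ and $O(\ell\lambda^{1/2})$ for $V$. The tensor product of the two corresponding functions satisfies \eqref{lower}.

\smallskip
\emph{Proof of \eqref{upper}.} For $G\ge0$ let $A_{j,t}G(\xi)=\int G(\xi-t(y_j+z))\,\mmd\varkappa(z)$. We first prove two estimates:
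\begin{align}
\Big\|\sup_{1\le t\le2}A_{j,t}G\Big\|_2^2&\lesssim\ell^{-1}\|G\|_2^2,\label{single}\\
\int\sup_{1\le t\le2}(A_{i,t}G\cdot A_{j,t}G)^{1/2}&\lesssim J^{3/2}\ell^{-1/2}|h_i-h_j|^{-1/2}\|G\|_1\qquad(i\ne j).\label{pair}
\end{align}

For \eqref{single}, apply the horizontal shear that takes $y_j$ to $(0,h_j)$. As $\ell\ll\lambda^2$, the average in $u_1$ is then dominated by a fixed horizontal average of length $O(\lambda^2)$, which is a contraction on $L^2$. So it suffices to bound the one-dimensional operator
\[
\mathcal Mg(x)=\sup_{1\le t\le2}\int g(x-th_j-t\ell u)\,\mmd\rho(u),\qquad g\ge0 .
\]
For $1\le t\le3$ let $\Gamma_t$ be the $4\lambda$-neighbourhood of $\{ti/N:0\le i<N\}$, and let
\[
\mathcal Kg(t)=\sup_{a\in\R}N\int_{a-\Gamma_t}g .
\]
We show that $\mathcal K:L^2(\R)\to L^2[1,3]$ has norm $O(1)$, by C\'ordoba's argument \cite{Cordoba}. After linearizing, the kernel of $\mathcal K\mathcal K^*$ is $N^2|(a(t)-\Gamma_t)\cap(a(t')-\Gamma_{t'})|$. Since $N^2\lambda=1$, this is dominated by the number of pairs of intervals that meet. Subtracting one such pair from the others, we bound this number by
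\[
\#\{(i,i')\in\Z^2:\ |i|,|i'|\le N,\ |ti-t'i'|\le16/N\},
\]
which is symmetric in $t$ and $t'$. Fix $t$. If $i'=0$, then $i=0$. For each $i'\ne0$ there are $O(|i'|)$ possible values of $i$, and each is counted on a set of $t'$ of measure $O(1/(N|i'|))$. The integral in $t'$ is therefore $O(1)$, and Schur's test applies.

Now put $g_k(v)=g(\ell(k+v))\one_{|v|\le2}$ and $t_k(x)=(x-k\ell)/h_j$. Given $x$ and $t$, write $x-th_j=\ell(k+a)$ with $k\in\Z$ and $0\le a<1$. Then $0\le t_k(x)-t\le2\ell$, and
\[
\int g(x-th_j-t\ell u)\,\mmd\rho(u)=\int g_k(a-tu)\,\mmd\rho(u)\le\mathcal Kg_k(t_k(x)).
\]
Hence $\|\mathcal Mg\|_2^2\lesssim\sum_k\|\mathcal Kg_k\|_{L^2[1,3]}^2\lesssim\sum_k\|g_k\|_2^2\lesssim\ell^{-1}\|g\|_2^2$, which proves \eqref{single}.

For \eqref{pair}, let $G^\sharp(\xi)$ be the average of $G$ over the $C\lambda^2\times C\ell$ rectangle centred at $\xi$. If $C$ is large, then $A_{j,t}G(\xi)\lesssim NG^\sharp(\xi-t'y_j)$ whenever $|t'-t|\le\ell$. Moreover
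\[
\int_\R G^\sharp(\xi+t(y_i-y_j))\,\mmd t\lesssim\lambda^{-2}|h_i-h_j|^{-1}\|G\|_1\qquad\text{for all }\xi .
\]
Therefore
\[
\int\sup_{1\le t\le2}A_{i,t}G\cdot A_{j,t}G\lesssim\frac{N^2}\ell\iint G^\sharp(\xi-ty_i)G^\sharp(\xi-ty_j)\,\mmd t\,\mmd\xi\lesssim\frac{J^3\|G\|_1^2}{\ell\,|h_i-h_j|}.
\]
For $\xi$ in a unit square, only the values of $G$ on a bounded enlargement of that square matter. Applying the Cauchy--Schwarz inequality on each unit square and summing gives \eqref{pair}.

For nonnegative numbers one has $\sum_jx_j\le\max_jx_j+(\sum_{i\ne j}x_ix_j)^{1/2}$. Consequently
\[
\Big(\sum_{j=1}^Jx_j\Big)^s\lesssim\sum_jx_j^s+J^{s-2}\sum_{i\ne j}(x_ix_j)^{s/2}.
\]
Take $x_j=A_{j,t}G$. By Jensen's inequality we may apply \eqref{single} to $G^{s/2}$ and \eqref{pair} to $G^s$. Since $\sum_{i\ne j}|h_i-h_j|^{-1/2}\lesssim J^2$, we obtain
\begin{equation}\label{local}
\Big\|\sup_{1\le t\le2}G*\mu^N_t\Big\|_s^s\lesssim\theta^s\big(J\ell^{-1}+J^{s+3/2}\ell^{-1/2}\big)\|G\|_s^s=2\|G\|_s^s .
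\end{equation}

It remains to include all dyadic scales. Choose $k_1\lesssim\log N$ with $2^{-k_1}\le\ell\lambda$, and let $\varphi_k$ be the Gaussian of integral $1$ at scale $2^k$. The density of $\mu^N$ is a positive combination of indicators of rectangles with sides at least $\ell\lambda$. So $\mu^N_t\lesssim\mu^N_t*\varphi_{k-k_1}$ for $2^k\le t\le2^{k+1}$, and
\[
G*\mu^N_t\lesssim|G*(\varphi_{k-k_1}-\varphi_k)|*\mu^N_t+G*\varphi_k*\mu^N_t .
\]
The last term is dominated by the Hardy--Littlewood maximal function of $G$. For the other, bound the supremum over $k$ by an $\ell^s$ sum and use the dilates of \eqref{local}. By interpolation between $L^2$ and $L^\infty$,
\[
\sum_k\|G*(\varphi_{k-1}-\varphi_k)\|_s^s\lesssim\|G\|_s^s .
\]
Telescoping gives the bound $O(k_1)\|G\|_s$, and \eqref{upper} follows. \qed

\section{Proof of Theorem \ref{thm3}}

We normalize and linearize as before, with $\gamma(\eta)$ and $\mmd\eta$ replaced by $\omega\in\Sp^{d-1}$ and the normalized surface measure $\sigma$. Let $\Omega\subset\Sp^{d-1}$, $w=\sigma(\Omega)$, $\sigma_\Omega=\one_\Omega\sigma$ and $\kappa_d=\frac{d+1}{d-1}\le2$. As in \cite{Vitturi,Ramos2}, the Tomas--Stein theorem \cite{Tomas,Stein} replaces the change of variables, and no decomposition of $\Omega$ is needed.

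The Tomas--Stein extension estimate $L^2(\sigma)\to L^{2\kappa_d}$, interpolated with $L^1(\sigma)\to L^\infty$, gives $\|\sigma_\Omega*\sigma_\Omega\|_2=\|\widehat{\sigma_\Omega}\|_4^2\lesssim w^{2-\kappa_d/2}$. As $\|\sigma_\Omega*\sigma_\Omega\|_1=w^2$, we have $\|\sigma_\Omega*\sigma_\Omega\|_{s'}\lesssim w^{2-\kappa_d/s}$. Let $A$ be a set of finite measure on which $|E_\Omega|>\tau w$. Arguing as in \eqref{square} with $E_\Omega^2$, we find $c$ with $|c|=\one_A$ and $\tau^2w^2|A|\lesssim w^{2-\kappa_d/s}\|\widehat c\|_s$. So whenever Lemma \ref{lambda} applies to $T_\Omega$,
\begin{equation}\label{highdim}
|A|\lesssim\tau^{-4}w^{-2\kappa_d/s}n^{1-2/s}.
\end{equation}
As before, a bound $|A|\lesssim\tau^{-X}w^{-\kappa}$ with $X\ge\kappa+1$ implies \eqref{main} for $p'>X$, $p'\ge\kappa q$.

For (i) we use the inequality $\|G*\sigma\|_{d+1}\lesssim\|G\|_{(d+1)/d}$ of Littman \cite{Littman}. With $r=sd/(d+1)>1$, H\"older's inequality gives
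\[
T_\Omega\one_D\le w^{1-1/r}\big((M\one_D)^r*\sigma\big)^{1/r},\qquad\text{hence}\qquad\|T_\Omega\one_D\|_{ds}\lesssim w^{1-1/r}|D|^{1/s}.
\]
Lemma \ref{lambda} thus applies with $b=ds$, $\beta=d-1$ and $B\lesssim w^{-d-1}$. So $n\lesssim w^{-\kappa_d}\tau^{-ds/(d-1)}$, and \eqref{highdim} gives $\kappa=\kappa_d$ and $X=s+2+\frac{s-2}{d-1}$.

For (ii) we may assume $s>2+\frac2{2d-3}$, since otherwise (i) covers the claim. Fix $1\le\beta<d-\frac32$ so close to $d-\frac32$ that $s>2+1/\beta$. The projection of $\sigma$ onto a hyperplane has density $c_d(1-|z|^2)^{-1/2}$ on the unit ball. So the points within distance $r$ of any line have $\sigma$-measure $O(r^{d-3/2})$. Applying this for each $y$ gives $\nu_\Omega(B(a,r))\lesssim r^{d-3/2}$. By \eqref{cheb}, the set $D'=\{T_\Omega\one_D>\theta\}$ satisfies
\[
|D'\cap B(a,r)|\lesssim\theta^{-1}|D|\,r^{d-3/2}.
\]
Let $u=(M\one_D)^{s/2}*\sigma$. Split $u=\sum_Ru_R$ into pieces of dyadic frequency $R\ge1$, the first piece containing all low frequencies. The decay $|\widehat\sigma(x)|\lesssim(1+|x|)^{-(d-1)/2}$ and Bernstein's inequality give $\|u_R\|_2^2\lesssim R^{1-d}|D|$ and $\|u_R\|_\infty^2\lesssim R|D|$. As in \eqref{bandlimited},
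\[
\int_{D'}|u_R|^{2\beta}\lesssim(R|D|)^{\beta-1}\cdot R^{3/2}\theta^{-1}|D|\cdot R^{1-d}|D|=R^{\beta-d+3/2}\,\theta^{-1}|D|^{1+\beta}.
\]
The power of $R$ is negative, so the $L^{2\beta}(D')$ norms can be summed. Since $\theta^s\le w^{s-2}u^2$ on $D'$, we conclude that
\[
\theta^{s\beta+1}|D'|\lesssim w^{(s-2)\beta}|D|^{1+\beta}.
\]
Lemma \ref{lambda} applies with $b=s\beta+1>\max\{s,2+2\beta\}$ and $B\lesssim w^{-2\beta-1}$. Hence $n\lesssim w^{-3}\tau^{-s-1/\beta}$, and \eqref{highdim} gives $\kappa=3$ and $X=s+2+(1-2/s)/\beta$. Letting $\beta\to d-\frac32$ proves (ii). \qed

\section{Comments and remarks}

\subsection{General maximal operators of convolution type}
The proof of \cite[Theorem 1]{Ramos2} never uses that the measures $\mu_t$ are dilates of one another. It applies to $\mathcal Ng=\sup_j|g|*\nu_j$ for any countable family of positive measures, and gives the range $p'\ge2s$ when $\mathcal N$ is bounded on $L^s(\R^2)$. The proof of Theorem \ref{thm3}(i) is equally general. In that generality the loss is multiplicative.

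\begin{prop}\label{general}
Let $d\ge2$ and $2<s<\infty$. There is an operator $\mathcal N$ of this form, bounded on $L^s(\R^d)$, such that $f\mapsto\mathcal N(\widehat f)$ is unbounded from $L^p(\R^d)$ to $L^1(\Sp^{d-1})$ whenever $p'<ds/(d-1)$.
\end{prop}

\begin{proof}
For $\delta=2^{-k}$ let $\Sigma_k$ be a maximal $\delta$-separated subset of $\Sp^{d-1}$, and put
\[
\mathcal N_kg(\xi)=\delta^{(d-1)/s}\max_{\omega\in\Sigma_k}\frac1{|B(0,\delta)|}\int_{B(\xi-\omega,\delta)}|g|,\qquad\mathcal N=\sup_{k\ge1}k^{-2}\mathcal N_k .
\]
Bounding the maximum by an $\ell^s$ sum shows that the $\mathcal N_k$ are uniformly bounded on $L^s$, and so $\mathcal N$ is bounded. Let $\widehat f$ be a bump function at scale $\delta$ which equals $1$ on $B(0,2\delta)$. Then $\|f\|_p\lesssim\delta^{d/p'}$, while $\mathcal N(\widehat f)\ge k^{-2}\delta^{(d-1)/s}$ on the sphere.
\end{proof}

For $d=2$ the threshold in Proposition \ref{general} is $2s$. Every new exponent in Theorem \ref{thm1} is therefore false for general families. For $d\ge3$, the coefficient $d/(d-1)$ of $s$ in Theorem \ref{thm3}(i) is optimal for general families, whereas part (ii) lowers it to $1$ for dilates.

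\subsection{The range of $q$}
The condition $p'\ge3q$ in Theorem \ref{thm1} cannot be relaxed, nor can $p'\ge\frac{d+1}{d-1}q$ in Theorem \ref{thm3}(i). Indeed, $\mu=\delta_0$ is admissible, and for it these are the conditions given by the Knapp example. We do not know whether the difference between $P_0(s)$ and $P(s)$ for $s>4$ reflects a real dependence of the threshold on $q$.

\end{document}
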